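\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZV}{\mathcal{Z}_{\mathcal{V}}}
\newcommand{\HV}{H_{\mathcal{V}}}
\newcommand{\us}{\underline{s}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Characterization of the Riesz Exponential Family: a short proof]
{A short proof of the characterization of the Riesz Exponential Family on homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ishi and Ko\l{}odziejek that a natural exponential family invariant under the triangular group of an irreducible homogeneous cone is generated by a Riesz measure or by its reflection.
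\end{abstract}

\maketitle

\section{Introduction}

Natural exponential families (NEFs) invariant under a group were studied in general by Casalis \cite{Cas91}. We are concerned with the triangular group of an irreducible homogeneous cone. For this group, Ishi and Ko\l{}odziejek \cite[Theorem 3.5]{IK19} proved that every invariant NEF is generated by a Riesz measure or by its image under $x\mapsto-x$. Their theorem, restated below as Theorem \ref{main}, characterizes the Wishart exponential families on homogeneous cones \cite{AW04,GI14} and settles a problem of Letac \cite[Section 4]{Le89}.

Two methods have been used for results of this kind. Letac \cite{Le89}, for symmetric matrices and the connected automorphism group, and Hassairi and Lajmi \cite{HaLa01}, for symmetric cones and the triangular group, identify the variance function of the family. The proof in \cite{IK19}, the only one we know for general homogeneous cones, passes to an invariant generating measure $\mu_0$ and determines the domain of its Laplace transform. It starts from Gindikin's description of the $2^r$ open orbits in the dual space, where $r$ is the rank of the cone. It then shows that the domain contains exactly one open orbit, that it equals this orbit, and that convexity excludes all but two of them.

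We keep the passage to $\mu_0$, but look at the support of this measure, and no classification of orbits is needed. For $\theta$ in the domain and $x$ in the support, Markov's inequality and invariance give
$$\scalar{\theta,TxT^\top}\leq0$$
for all $T$ in the triangular group. This inequality persists when $T$ degenerates to a matrix with a single non-zero block. The resulting scalar inequalities force the diagonal entries of $x$ to have a common sign on the support, and the theorem follows quickly.

Section \ref{S2} treats NEFs invariant under a dilation. Section \ref{S31} recalls the triangular group and the Riesz measures. The theorem is proved in Section \ref{S32}, and Section \ref{S33} compares the argument with earlier ones.

\section{Natural Exponential Families invariant under a dilation}\label{S2}

We use the standard terminology of exponential families; see \cite{BN14}. For a non-zero positive Radon measure $\mu$ on a finite dimensional real linear space $\E$, put
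$$L_\mu(\theta)=\int_\E e^{\scalar{\theta,x}}\mu(dx)\in(0,\infty],\qquad
\mu^{\theta}(dx)=e^{\scalar{\theta,x}}\mu(dx),\qquad\theta\in\E^\ast,$$
and let $\Theta(\mu)$ be the interior of $\{L_\mu<\infty\}$. We write $\mu\in\mathcal{M}(\E)$ if $\Theta(\mu)\neq\emptyset$ and no affine hyperplane carries $\mu$. Such a measure generates the NEF
$$F(\mu)=\{\mu^\theta/L_\mu(\theta)\colon\theta\in\Theta(\mu)\}.$$
Let $\propto$ denote equality up to a positive constant factor. From the definition, $F(\mu')=F(\mu)$ exactly when $\mu'\propto\mu^a$ for some $a\in\E^\ast$. This $a$ is unique, because a non-zero linear form cannot be constant $\mu$-almost everywhere.

The images of the members of $F(\mu)$ under $g\in GL(\E)$ form the family $F(g_\ast\mu)$, where $g_\ast\mu$ is the image of $\mu$. Thus $F(\mu)$ is \emph{invariant} under a group $G\subset GL(\E)$ when $F(g_\ast\mu)=F(\mu)$ for all $g\in G$.

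Suppose that this holds and that $G$ contains $h=2\,\mathrm{Id}$. Then $h_\ast\mu\propto\mu^b$ for some $b$, so that
$$h_\ast(\mu^a)\propto\mu^{b+a/2},\qquad a\in\E^\ast.$$
The only fixed point of $a\mapsto b+a/2$ is $\theta_0=2b$. Hence $\mu_0=\mu^{\theta_0}$ is, up to a factor, the only generating measure of $F(\mu)$ proportional to its image under $h$. Every $g\in G$ commutes with $h$, so $g_\ast\mu_0$ is such a measure too. Therefore $g_\ast\mu_0=c_g\mu_0$ with $c_g>0$, and $g\mapsto c_g$ is multiplicative.

In particular, $L_{\mu_0}(2\theta)=c_hL_{\mu_0}(\theta)$. For $\theta\in\Theta(\mu_0)$ and $\delta>0$, Markov's inequality now gives
$$\mu_0\{x\colon\scalar{\theta,x}>\delta\}\leq e^{-2^n\delta}L_{\mu_0}(2^n\theta)
=e^{-2^n\delta}c_h^{\,n}L_{\mu_0}(\theta)\longrightarrow0\qquad(n\to\infty).$$
So the open half-space $\{x\colon\scalar{\theta,x}>0\}$ misses the support of $\mu_0$. We have proved

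\begin{theorem}\label{nef}
Let $\mu\in\mathcal{M}(\E)$, and let $F(\mu)$ be invariant under a group $G\subset GL(\E)$ containing $2\,\mathrm{Id}$. Then $\mu(dx)=e^{-\scalar{\theta_0,x}}\mu_0(dx)$, where $\theta_0\in\E^\ast$, $\mu_0\in\mathcal{M}(\E)$, and
\begin{equation}\label{inv}
L_{\mu_0}(g^\ast\theta)=c_gL_{\mu_0}(\theta),\qquad g\in G,\ \theta\in\E^\ast,
\end{equation}
for a homomorphism $g\mapsto c_g$ from $G$ to $\R_{>0}$. The support $S$ of $\mu_0$ is $G$-invariant, and
\begin{equation}\label{half}
\scalar{\theta,x}\leq0,\qquad\theta\in\Theta(\mu_0),\ x\in S.
\end{equation}
\end{theorem}

\section{Characterization of the Riesz measure}

\subsection{Homogeneous cones in matrix form}\label{S31}

The setting is that of \cite{IK19}. Fix a partition $N=n_1+\dots+n_r$ and linear spaces $\V_{lk}\subset\mathrm{Mat}(n_l,n_k,\R)$, $1\leq k<l\leq r$, such that
\begin{itemize}
\item[(V1)] $\V_{lk}\V_{ki}\subset\V_{li}$ for $i<k<l$,
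\item[(V2)] $\V_{li}\V_{ki}^\top\subset\V_{lk}$ for $i<k<l$,
\item[(V3)] $vv^\top\in\R I_{n_l}$ for $v\in\V_{lk}$.
\end{itemize}
Let $\ZV$ consist of the symmetric block matrices $x=(X_{lk})$ with $X_{kk}=x_{kk}I_{n_k}$, $x_{kk}\in\R$, and $X_{lk}\in\V_{lk}$ for $k<l$. Its positive definite elements form a homogeneous cone $\Omega_\V$, and every homogeneous cone is linearly isomorphic to one of these \cite{Hi06}.

Equip $\mathrm{Sym}(N,\R)$ with the product $x\bigtriangleup y=\check{x}y+y\check{x}^\top$, where $\check{x}$ is the lower triangular matrix with $x=\check{x}+\check{x}^\top$. The spaces $\ZV$ are precisely the subalgebras that admit a normal block decomposition \cite[Proposition 2]{Is15}. Such an algebra is \emph{irreducible} if it is not a direct sum of two non-zero ideals.

The \emph{triangular group} $\HV$ consists of the lower triangular block matrices $T=(T_{lk})$ with $T_{kk}=t_{kk}I_{n_k}$, $t_{kk}>0$, and $T_{lk}\in\V_{lk}$ for $k<l$. It acts on $\ZV$ by $\rho(T)x=TxT^\top$. The formula $vv^\top=(v|v)I_{n_l}$ defines an inner product on $\V_{lk}$, and $\ZV$ is identified with its dual by
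$$\scalar{x,y}=\sum_kx_{kk}y_{kk}+2\sum_{k<l}(X_{lk}|Y_{lk}).$$
We write $\rho^\ast(T)$ for the adjoint of $\rho(T)$, and $E_k$ for the matrix whose only non-zero block is $I_{n_k}$ in position $(k,k)$. Thus $\scalar{E_k,x}=x_{kk}$. By \cite[Chapter 1, Proposition 9]{Vi63}, the map $T\mapsto\rho^\ast(T)I_N$ is a bijection from $\HV$ onto the open dual cone
$$\Omega_\V^\ast=\{\xi\in\ZV\colon\scalar{\xi,x}>0\text{ for all }x\in\overline{\Omega_\V}\setminus\{0\}\}.$$
For $\us\in\R^r$ put $\chi_{\us}(T)=\prod_kt_{kk}^{2s_k}$.

\begin{definition}\label{defR}
The Riesz measure $\mathcal{R}_{\us}$, when it exists, is the positive measure on $\ZV$ such that
$$L_{\mathcal{R}_{\us}}(-\rho^\ast(T)I_N)=\chi_{-\us}(T),\qquad T\in\HV.$$
\end{definition}

It is unique, since its Laplace transform is prescribed on an open set. The set $\Xi$ of those $\us$ for which it exists is the \emph{Gindikin--Wallach set}. By \cite{Gi75,Is00}, $\us\in\Xi$ if and only if there is $\underline{\varepsilon}\in\{0,1\}^r$ such that $s_k-\frac12\sum_{i<k}\varepsilon_i\dim\V_{ki}$ is positive when $\varepsilon_k=1$ and zero when $\varepsilon_k=0$.

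The next fact is well known (cf.\ \cite[Lemma 2.4]{GG01}); we include a proof.

\begin{lemma}\label{char}
Every continuous homomorphism $\chi\colon\HV\to\R_{>0}$ equals $\chi_{\us}$ for some $\us\in\R^r$.
\end{lemma}

\begin{proof}
Conjugating $T$ by $\sum_ku^kE_k$, $u>0$, preserves $\chi(T)$ and multiplies $T_{lk}$ by $u^{l-k}$. Letting $u\to0$ gives $\chi(T)=\chi(\sum_kt_{kk}E_k)$. Finally, a continuous homomorphism $\R_{>0}^r\to\R_{>0}$ is a product of real powers of the coordinates.
\end{proof}

\subsection{The characterization theorem}\label{S32}

\begin{theorem}[{\cite[Theorem 3.5]{IK19}}]\label{main}
Let $\ZV$ be irreducible, let $\mu\in\mathcal{M}(\ZV)$, and suppose that $F(\mu)$ is invariant under $\rho(\HV)$. Then, for some $\theta_0\in\ZV$, $a_0\in\R$ and $\us\in\Xi\cap\R_{>0}^r$,
$$\mu(dx)=e^{a_0-\scalar{\theta_0,x}}\mathcal{R}_{\us}(dx)
\qquad\text{or}\qquad
\mu(dx)=e^{a_0-\scalar{\theta_0,x}}\mathcal{R}_{\us}(-dx).$$
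\end{theorem}

\begin{proof}
Since $\rho(\sqrt2I_N)=2\,\mathrm{Id}$, Theorem \ref{nef} supplies $\theta_0$, the measure $\mu_0$ and its support $S$. Write $L=L_{\mu_0}$. In the non-empty open set $\Theta(\mu_0)$, fix a point $\theta$ with $\theta_{kk}\neq0$ for all $k$. We show in turn that
\begin{itemize}
\item[(i)] after a reflection if necessary, $x_{kk}\geq0$ for all $x\in S$ and all $k$;
\item[(ii)] $L(-I_N)<\infty$;
\item[(iii)] $\mu_0\propto\mathcal{R}_{\us}$ for some $\us\in\Xi\cap\R^r_{>0}$.
\end{itemize}

\emph{First step.} By \eqref{half} and the invariance of $S$,
\begin{equation}\label{key}
\scalar{\theta,TxT^\top}\leq0,\qquad x\in S,\ T\in\HV.
\end{equation}
By continuity, this remains true when the $t_{kk}$ are allowed to vanish. If $T=E_k$, then $TxT^\top=x_{kk}E_k$. If the only non-zero block of $T$ is $T_{lk}=v\in\V_{lk}$, then $TxT^\top=(v|v)x_{kk}E_l$. Hence every $x\in S$ satisfies
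\begin{equation}\label{signs}
\theta_{kk}x_{kk}\leq0,\qquad\text{and}\qquad\theta_{ll}x_{kk}\leq0\quad\text{if }\V_{lk}\neq\{0\}.
\end{equation}
As $S$ is not contained in the hyperplane $x_{kk}=0$, the numbers $\theta_{kk}$ and $\theta_{ll}$ have the same sign whenever $\V_{lk}\neq\{0\}$.

Thus $\ZV=\mathcal{Z}_+\oplus\mathcal{Z}_-$, where $\mathcal{Z}_\pm$ consists of the elements whose non-zero blocks have both indices in $\{k\colon\pm\theta_{kk}>0\}$. These subalgebras annihilate each other, so they are ideals. By irreducibility, all $\theta_{kk}$ have the same sign. The reflection $x\mapsto-x$ commutes with $\rho(\HV)$, replaces $\theta$ by $-\theta$, and exchanges the two conclusions of the theorem. We may therefore assume that all $\theta_{kk}$ are negative, and then \eqref{signs} gives (i).

\emph{Second step.} By (i), $\scalar{I_N,x}\geq0$ on $S$. Since $S$ is invariant, $\scalar{\xi,x}\geq0$ on $S$ for every $\xi$ in $\rho^\ast(\HV)I_N=\Omega_\V^\ast$. This set is open, so it contains $I_N+2^{-n}\theta$ for some $n$. Then $\scalar{-I_N,x}\leq\scalar{2^{-n}\theta,x}$ on $S$, and
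$$L(-I_N)\leq L(2^{-n}\theta)<\infty,$$
the last inequality coming from \eqref{inv}.

\emph{Third step.} Put $a_0=\log L(-I_N)$ and $\chi(T)=c_{\rho(T)}$. By \eqref{inv},
\begin{equation}\label{lap}
L(-\rho^\ast(T)I_N)=e^{a_0}\chi(T),\qquad T\in\HV.
\end{equation}
The Laplace transform $L$ is thus finite, hence continuous, on the open set $-\Omega_\V^\ast$. So $\chi$ is continuous, and Lemma \ref{char} gives $\chi=\chi_{-\us}$ with $\us\in\R^r$. By Definition \ref{defR}, equation \eqref{lap} now says that $\us\in\Xi$ and $\mu_0=e^{a_0}\mathcal{R}_{\us}$.

Finally, $x_{kk}$ is non-negative on $S$ and does not vanish $\mu_0$-almost everywhere. Taking $T=I_N+(\sqrt2-1)E_k$ in \eqref{lap}, we get
$$2^{-s_k}L(-I_N)=L(-I_N-E_k)<L(-I_N),$$
so $s_k>0$ for every $k$.
\end{proof}

\begin{remark}
The proof also covers reducible $\ZV$. Replace the reflection by the linear map $J$ equal to $-\mathrm{Id}$ on $\mathcal{Z}_+$ and to $\mathrm{Id}$ on $\mathcal{Z}_-$. It commutes with $\rho(\HV)$, and by \eqref{signs} all $x_{kk}$ are non-negative on the support of $J_\ast\mu_0$. The last two steps apply to this measure and give $\mu_0=e^{a_0}J_\ast\mathcal{R}_{\us}$ with $\us\in\Xi\cap\R_{>0}^r$.
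\end{remark}

\subsection{Comments}\label{S33}

\begin{enumerate}
\item The passage from $\mu$ to $\mu_0$ by means of a central dilation is due to Ishi and Ko\l{}odziejek \cite[Theorem 2.1]{IK19}, who derive it from the cocycle equations of \cite{Cas91}. Section \ref{S2} recasts it as the uniqueness of a fixed point. Recognizing the Riesz measure from \eqref{lap} is also their idea.

\item The new part is the route to $L(-I_N)<\infty$. The inequalities \eqref{signs} and the comparison in the second step replace the first three steps of the proof in \cite{IK19}, together with the classification and density of the open orbits \cite{Gi64} on which those steps rest. The same inequalities yield $s_k>0$. Hence we also dispense with \cite[Theorem 3.4]{IK19} and with the description of the supports of singular Riesz measures \cite[Theorem 6.2]{Is00} behind it.

\item Two results recalled in Section \ref{S31} are common to both proofs, and both are already needed to make sense of the statement. Vinberg's parametrization of $\Omega_\V^\ast$ underlies the definition of $\mathcal{R}_{\us}$. The theorem of \cite{Gi75,Is00} serves only to write the condition that $\mathcal{R}_{\us}$ exists in the explicit form used in \cite{IK19}.

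\item Passing to singular limits of group elements is a classical device for locating extreme weight vectors in invariant convex cones; compare \cite{Vi80}. The substitutions in \eqref{key} are an elementary instance of it.
\end{enumerate}

\end{document}
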